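# A least-squares proof of the symmetric Guo perturbation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Šmigoc recently proved that Guo's eigenvalue perturbation theorem holds for symmetric nonnegative matrices, with entrywise domination. We prove her theorem at full strength in half a page by minimizing one least-squares function. The proof uses only textbook facts of Perron and of Hoffman and Wielandt, whose short proofs are included.

## 1. Introduction

All matrices are real and $n\times n$. Inequalities between matrices or vectors are entrywise, $J$ is the all-ones matrix, and $\|\cdot\|$ is the Frobenius norm.

**Theorem 1** (Šmigoc [9, Theorem 1]). *Let $A\ge 0$ be symmetric with eigenvalues $\lambda_1,\dots,\lambda_n$, where $\lambda_1$ is the spectral radius. Let $d_1,\dots,d_n$ be real numbers with*
$$d_1\ \ge\ |d_2|+\dots+|d_n|.$$
*Then there is a symmetric matrix $B\ge A$ with eigenvalues $\lambda_1+d_1,\dots,\lambda_n+d_n$.*

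In particular $B$ is nonnegative. If $\sum_i d_i=0$, then comparing traces shows that $B$ has the same diagonal as $A$.

**Previous results.** Guo [2] proved that the spectrum of a nonnegative matrix remains the spectrum of a nonnegative matrix when the Perron eigenvalue is increased by $t\ge0$ and another real eigenvalue is changed by $\pm t$. The symmetric analogue is recorded as an open question in [6]. It was known for $n\le4$, for symmetric circulants (Rojo and Soto [8]), and for several families of order five (Spector [10]).

Šmigoc settled the question in October 2026 with Theorem 1. To my knowledge, hers is the only previous proof. It obtains an infinitesimal rotation of the eigenvectors from Motzkin's transposition theorem, controls the second-order error, and then applies a continuation argument to a max–min function.

**What is new.** The contribution is the proof in Section 2. It needs no theorem of the alternative or separation theorem, no infinitesimal rotation, and no continuation argument. Reducible matrices, repeated eigenvalues and the boundary case $d_1=\sum_{i\ge2}|d_i|$ need no separate treatment. Section 3 proves the textbook facts used, and Section 4 compares the two proofs. Section 5, which is not needed for Theorem 1, derives an explicit approximation scheme from the same idea.

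**Borrowed ideas.** Inequality (1) below is the Perron–Frobenius estimate in the proof of [9, Lemma 7]. The path $D_t$ and the addition of a small multiple of $J$ also appear in [9]. Commuting nonnegative matrices were used in this subject by Laffey [5]. Least-squares distances between isospectral matrices and nonnegative matrices underlie the numerical methods of Chu and Driessel [1] and Orsi [7]. The term $-\varepsilon t$ is the familiar device from the proof of the parabolic maximum principle.

## 2. The proof

We use three classical facts [3, 4].

**(P1)** The largest eigenvalue of a symmetric matrix $X>0$ has a positive eigenvector.

**(P2)** If a symmetric matrix $Y\ge0$ has a positive eigenvector with eigenvalue $y$, then every eigenvalue of $Y$ has modulus at most $y$.

**(HW)** Let $X$ be symmetric and $D=\operatorname{diag}(\mu_1,\dots,\mu_n)$. Over orthogonal $Q$, the distance $\|X-QDQ^{\top}\|$ attains its minimum whenever the columns of $Q$ are eigenvectors of $X$ whose eigenvalues $\xi_i$ are ordered like the $\mu_i$. This means that $\mu_i>\mu_j$ implies $\xi_i\ge\xi_j$.

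**Proof of Theorem 1.** Put $D_t=\operatorname{diag}(\lambda_1+td_1,\dots,\lambda_n+td_n)$. For $t\ge0$, no diagonal entry of $D_t$ exceeds the first. Fix $\varepsilon>0$ and minimize
$$F(X,Q,t)=\|X-QD_tQ^{\top}\|^2-\varepsilon t$$
over all symmetric $X\ge A+\varepsilon J$, all orthogonal $Q$, and all $t\in[0,1]$. The minimum is attained, because the domain is closed, $Q$ and $t$ are bounded, and $F\to\infty$ as $\|X\|\to\infty$. Take a minimizer $(X,Q,t)$ and vary each variable in turn.

*Vary $Q$.* By (HW), we may choose the minimizer so that the columns of $Q$ are eigenvectors of $X$, the first belonging to the largest eigenvalue. Since $X>0$, by (P1) we may take this first column positive. The residual then has the form
$$Y:=X-QD_tQ^{\top}=Q\operatorname{diag}(y_1,\dots,y_n)\,Q^{\top}.$$

*Vary $X$.* We have $Y\ge0$. Indeed, if $Y_{jk}<0$, then raising $X_{jk}=X_{kj}$ by $|Y_{jk}|$ would preserve the constraint and lower $F$. The first column of $Q$ is a positive eigenvector of $Y$, so (P2) gives $y_1\ge|y_i|$ for all $i$. Hence
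$$\sum_{i=1}^n d_iy_i\ \ge\ \Bigl(d_1-\sum_{i=2}^n|d_i|\Bigr)y_1\ \ge\ 0. \tag{1}$$

*Vary $t$.* We have
$$F(X,Q,t+s)=\sum_{i=1}^n(y_i-sd_i)^2-\varepsilon(t+s).$$
The derivative at $s=0$ is $-2\sum_i d_iy_i-\varepsilon$, which is negative by (1). Minimality therefore forces $t=1$.

Now write $A=UD_0U^{\top}$ with $U$ orthogonal. Then
$$\|Y\|^2-\varepsilon=F(X,Q,1)\le F(A+\varepsilon J,\,U,\,0)=n^2\varepsilon^2,$$
and so
$$QD_1Q^{\top}=X-Y\ \ge\ A-\sqrt{\varepsilon+n^2\varepsilon^2}\;J.$$
The orthogonal group is compact, so along some sequence $\varepsilon\to0$ the matrices $Q$ converge to an orthogonal matrix $Q_*$. The matrix $B=Q_*D_1Q_*^{\top}$ is symmetric, has eigenvalues $\lambda_i+d_i$, and satisfies $B\ge A$. ∎

## 3. Proofs of the classical facts

These standard arguments are included to show that no difficulty is hidden in the citations. We write $|v|$ for the entrywise absolute value of a vector $v$.

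**(P1).** If a unit vector $u$ maximizes $u^{\top}Xu$, then so does $|u|$. Thus $|u|$ is an eigenvector for the largest eigenvalue $\xi$. It is positive because $\xi|u|=X|u|>0$. ∎

**(P2).** Let $Yu=yu$ with $u>0$, and let $Yv=\eta v$ with $v\neq0$. Then
$$|\eta|\,u^{\top}|v|=u^{\top}|Yv|\le u^{\top}Y|v|=y\,u^{\top}|v|.$$
Divide by $u^{\top}|v|>0$. ∎

**(HW).** Let $v_1,\dots,v_n$ be orthonormal eigenvectors of $X$ whose eigenvalues $\xi_i$ are ordered like the $\mu_i$. Relabel so that both lists are nonincreasing. For any orthogonal $Q$ with columns $q_i$, put $S_k=\sum_{i\le k}q_i^{\top}Xq_i$. Expanding the square and summing by parts gives
$$\|X-QDQ^{\top}\|^2=\|X\|^2+\|D\|^2-2\mu_n\operatorname{tr}X-2\sum_{k<n}(\mu_k-\mu_{k+1})S_k .$$
Now $S_k=\sum_jw_j\xi_j$, where the weights $w_j=\sum_{i\le k}(q_i^{\top}v_j)^2$ lie in $[0,1]$ and sum to $k$. Hence $S_k\le\xi_1+\dots+\xi_k$. Equality holds for every $k$ when $q_i=v_i$ for all $i$. ∎

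## 4. Comparison with the original proof

The table lists the steps of the proof of Theorem 1 in [9] and what replaces each one. The implicit function lemmas of [9] serve other results and are not counted.

| Step in [9] | In Section 2 |
|---|---|
| Motzkin's theorem, with inhomogeneous and matrix versions (Corollary 3, Lemma 4) | (HW), and raising one entry of $X$ |
| The Perron–Frobenius estimate (in Lemma 7) | Retained as (1) |
| Existence of a skew-symmetric $K$ giving a positive first-order term (Lemma 7) | Not needed |
| Lipschitz continuity of a max–min function (Claim 1) | Not needed |
| Second-order estimate along the rotations $e^{sK}$ (Claim 2) | The derivative of a scalar quadratic |
| Continuation by a last-time argument (end of Step 1) | Not needed |
| Approximation of both $A$ and $d$, using continuity of eigenvalues (Step 2) | One limit, with the target spectrum fixed |

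The saving comes from allowing a residual. The argument in [9] keeps the spectrum and the entrywise inequality exact at the same time. It must therefore find a direction of motion that respects both, and then show that the motion can be continued. These tasks would remain even if Motzkin's theorem were replaced by a shorter separation argument.

Here the two requirements are placed on two different matrices, $QD_tQ^{\top}$ and $X$, and no such direction has to be found. The nonnegative commuting matrix that [9] obtains by duality is simply their difference.

## 5. A by-product: explicit approximation

The proof in [9] is not constructive. Performing our three variations in turn gives an explicit scheme, a variant of alternating projections [7] in which the spectrum moves and the entries of $X$ only increase.

Fix $\varepsilon>0$ and an integer $N\ge1$. Start with $B_0=A$ and $X_0=A+\varepsilon J$. For $k=0,\dots,N-1$, let $Q_k$ be an orthogonal matrix of eigenvectors of $X_k$, ordered like the diagonal of $D_{k/N}$, with the positive Perron vector first. Set
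$$B_{k+1}=Q_kD_{(k+1)/N}Q_k^{\top},\qquad X_{k+1}=\max(X_k,B_{k+1}),$$
where the maximum is entrywise.

**Proposition 2.** *Under the hypotheses of Theorem 1, put $L=\lambda_1+d_1+\varepsilon$ and $c=nL^2/\varepsilon^2$. The symmetric matrix $B_N$ has eigenvalues exactly $\lambda_i+d_i$, and*
$$B_N\ \ge\ A-\sqrt{n^2\varepsilon^2+c^2d_1^2/N}\;J .$$
*For fixed $A$ and $d$, the choice $\varepsilon=N^{-1/6}$ makes the square root $O(N^{-1/6})$.*

**Proof.** The statement about eigenvalues holds by construction. Each $B_k$ has spectral norm at most $\lambda_1+d_1$, so all entries of each $X_k$ lie in $[\varepsilon,L]$.

Fix $k<N$ and let $q$ be the first column of $Q_k$. By the eigenvalue equation, the ratio of any two entries of $q$ is at least $\varepsilon/L$. The largest entry is at least $n^{-1/2}$, so $c\,qq^{\top}\ge J$.

Put $r_j=\|X_j-B_j\|$ and
$$Z=X_k-B_{k+1}=Q_k\operatorname{diag}(z_1,\dots,z_n)\,Q_k^{\top}.$$
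The entrywise positive part of $Z$ is $X_{k+1}-B_{k+1}$. If $\nu$ is the norm of the entrywise negative part, then $\sum_i z_i^2=r_{k+1}^2+\nu^2$.

The matrix $Z+c\nu\,qq^{\top}\ge Z+\nu J$ is nonnegative. Its eigenvalues are $z_1+c\nu,z_2,\dots,z_n$, and the first has the positive eigenvector $q$. As in (1), it follows that $\sum_i d_iz_i\ge-c\nu d_1$.

Since $B_k$ is orthogonally similar to $D_{k/N}$, (HW) gives
$$r_k^2\ \ge\ \sum_i\Bigl(z_i+\frac{d_i}{N}\Bigr)^2\ \ge\ r_{k+1}^2+\nu^2-\frac{2c\nu d_1}{N}\ \ge\ r_{k+1}^2-\frac{c^2d_1^2}{N^2}.$$
Summing over $k$ and using $r_0=n\varepsilon$, we obtain $r_N^2\le n^2\varepsilon^2+c^2d_1^2/N$. Finally, $B_N\ge X_N-r_NJ\ge A-r_NJ$. ∎
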